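# Berry phase echoes and incomplete revivals in the Jahn-Teller model of cavity QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time dynamics of the $E\times\varepsilon$ Jahn-Teller Hamiltonian, describing $N$ two-level systems in a bimodal cavity, is solved in the limit of a large sombrero radius $R$. The solution keeps all non-adiabatic couplings, allows any value of the Berry phase $\gamma$, and holds for times up to any fixed power of $R$. It is shown that the field intensities display echoes at the times $k\pi R^2$, at which the Stokes vector of the two modes has turned by the angle $-k\gamma$. Centrifugal distortion and weak photon loss multiply this signal by explicit real factors. The echoes fade on the time scale $R^3$, and no superrevivals follow. The quantum state itself does not revive completely. At the revival time previously identified in simulations, its return probability tends to a Bessel integral of value about $0.55$, and no other time in the range considered gives $0.95$ once the wave packet has collapsed.

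## I. INTRODUCTION

The *Jahn-Teller* (JT) effect [1] is the distortion by which a symmetric system lifts an electronic degeneracy. Its standard model is the $E\times\varepsilon$ Hamiltonian, whose *adiabatic potential surfaces* (APSs) meet in a *conical intersection* (CI). Longuet-Higgins *et al.* [2] found that, at strong coupling, the low levels are those of a rotor with half-integer angular momentum in the trough of a sombrero potential. This shift is now understood as a *geometrical phase* [3]. Its short-time signature, a node in a wave packet that has spread around the CI [4], has been observed with trapped ions [5]. For the stationary states, there are strong-coupling asymptotics [6] and a recent proof of the level ordering [7].

Less is known about long times. Larson [8] identified the $E\times\varepsilon$ model in *cavity quantum electrodynamics* (QED) and propagated a coherent state numerically. He reported a revival at $T_{rev}\approx8\pi\lambda^2$, where $\lambda$ is the coupling, and found that the two modes exchange photons differently for Berry phases near $\pi$ and zero. Larson and Sjöqvist [9] saw a similar exchange in simulations of spin-orbit coupled condensates. We are not aware of a derivation of these effects with error control, or of results on their lifetime and their sensitivity to loss.

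Several ingredients are available from other systems. Revivals of a quadratic spectrum are well understood [10], and Poisson summation describes their Airy-shaped distortion by a cubic term [11]. Higher terms can produce *superrevivals* [12]. Kiałka, Stickler and Hornberger [13] showed that a gauge flux displaces the revival of a particle on a ring, and they discussed centrifugal distortion. That rigid-rotor mechanism also underlies the rotation found below. Angular momentum diffusion of a rotor is treated in Ref. [14]. Lablée [15] proved revival theorems for integrable systems in a time window where the spectrum may be replaced by its quadratic Taylor polynomial. In the JT problem, as we shall see, this replacement fails already at the first revival.

In this paper we determine the strong-coupling dynamics of the full cavity Hamiltonian on every polynomial time scale. We obtain a closed formula for the field intensities, for any Berry phase and including photon loss. We also show that the revival of Ref. [8] stays incomplete however strong the coupling is, and we exclude superrevivals.

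Section II introduces the Hamiltonian and constructs its low-lying states to all orders in $1/R$. Section III adds cavity decay and reduces the dynamics, with an error bound, to that of a non-rigid rotor. The results are stated and derived in Sec. IV, and Sec. V concludes.

## II. THE JAHN-TELLER MODEL

### A. The $E\times\varepsilon$ Hamiltonian and its geometrical phase

Two degenerate modes $a=(x+ip_x)/\sqrt2$ and $b=(y+ip_y)/\sqrt2$ couple to $N$ two-level systems with collective spin $S=N/2$. In units of the mode frequency,

$$
H=\frac{p_x^2+p_y^2+x^2+y^2}{2}+\Omega S_z+4\lambda(xS_x+yS_y)+\frac{g^2}{2}(1+c^2), \tag{1}
$$

where we use the abbreviations

$$
g=2N\lambda,\quad c=\frac{\Omega}{8N\lambda^2},\quad s=\sqrt{1-c^2},\quad R=gs,\quad \epsilon=\frac1R. \tag{2}
$$

For $N=1$ this is, up to the constant, the cylindrically symmetric Hamiltonian of Ref. [8]. The lower APS is a sombrero when $|c|<1$. We let $R\to\infty$ with $N$ fixed and $|c|\le c_0<1$. All estimates are uniform in $c$, so the case of fixed $\Omega$, where $c=O(\epsilon^2)$, is included.

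Put $x+iy=re^{i\varphi}$, $\xi=r/R$ and $W(\xi)=\sqrt{s^2\xi^2+c^2}$. The APSs are $V+g^2WK/S$ with $K=0,\dots,N$, and

$$
V(r)=\frac{g^2}{2}(W-1)^2\ge\frac{s^2}{8}(r-R)^2. \tag{3}
$$

The inequality follows from $g|W-1|=|r^2-R^2|/(gW+g)$ and $gW\le r+g$.

Define $\vartheta(\xi)\in[0,\pi]$ by $\cos\vartheta=c/W$, and let $\chi$ be the spin state with $S_z=-S$. The single-valued lowest adiabatic state is $e^{-i(S_z+S)\varphi}e^{-i\vartheta S_y}\chi$. Around the trough $r=R$ it acquires the Berry phase

$$
\gamma=2\pi S(1-c)=\pi\Big(N-\frac{\Omega}{8\lambda^2}\Big). \tag{4}
$$

The operator $J=xp_y-yp_x+S_z$ commutes with $H$ and has eigenvalues $j\in S+\mathbb Z$. We expand

$$
\Psi=\frac{1}{\sqrt{2\pi r}}\sum_j e^{i(j-S_z)\varphi}e^{-i\vartheta S_y}\psi_j(r). \tag{5}
$$

The spinors $\psi_j$ are regarded as functions on the whole real line that vanish for $r<0$. Multiplication by $e^{i\varphi}$ is then the shift $j\to j+1$. Three scalings of the angular momentum will be used:

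$$
\ell=j+Sc\in\mathbb Z-\frac{\gamma}{2\pi},\qquad P=\epsilon\ell,\qquad \mu=\epsilon^2\ell. \tag{6}
$$

With $p=-i\partial_r$ and $K=S_z+S$, the exact Hamiltonian acting on $\psi_j$ is

$$
H_j=\frac{1}{\epsilon^2}\Big[U_\mu(\xi)+\frac{W(\xi)}{Ss^2}K\Big]+\frac{[p-\epsilon\vartheta'(\xi)S_y]^2}{2}+\frac{\mu D}{\xi^2}+\epsilon^2\frac{D^2-1/4}{2\xi^2}, \tag{7}
$$

where

$$
U_\mu=\frac{(W-1)^2}{2s^2}+\frac{\mu^2}{2\xi^2},\qquad D=S_x\sin\vartheta-S_z\cos\vartheta-Sc.
$$

### B. Vibronic states to all orders

We construct approximate eigenstates by a high-order Born-Oppenheimer expansion, in the spirit of Ref. [16]. Let $n$ be the radial quantum number and $I=n+1/2$. The symbol $O_*(\epsilon^m)$ denotes a number or vector bounded by $C\epsilon^m(1+n+|P|)^C$, with $C$ independent of $n$, $j$, $R$ and $c$.

Since $U_0''(1)=s^2>0$, there is a $\mu_0>0$ such that $U_\mu$ has a nondegenerate minimum $\xi_\mu\in[1,5/4]$ for $|\mu|\le\mu_0$. This minimum is analytic in $\mu^2$. Write $e(\mu)=U_\mu(\xi_\mu)$ and $\nu(\mu)^2=U_\mu''(\xi_\mu)$. Substituting $\xi=\xi_\mu+\epsilon q$ and expanding at fixed $\mu$ gives

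$$
H_j\sim\epsilon^{-2}e(\mu)+\sum_{m\ge-2}\epsilon^mH^{(m)}.
$$

Each $H^{(m)}$ is a matrix polynomial in $q$ and $p$, has parity $(-1)^m$, and is smooth in $\mu$ and $c$. The term $H^{(-2)}$ is a positive multiple of $K$, and $H^{(-1)}$ is a multiple of $qK$. At order $\epsilon^m$ the eigenvalue equation reads

$$
\sum_{i=-2}^{m}H^{(i)}\psi^{(m-i)}=\sum_{i=0}^{m}\mathcal E_i\,\psi^{(m-i)}. \tag{8}
$$

The orders $-2$ and $-1$ say that $\psi^{(0)}$ and $\psi^{(1)}$ point along $\chi$. The terms $H^{(-2)}$ and $H^{(-1)}$ drop out of the $\chi$ component of Eq. (8). At $m=0$ this component is an oscillator equation with frequency $\nu(\mu)$. We choose its $n$th eigenfunction, so that

$$
\mathcal E_0=\nu(\mu)I+\mu S\,\frac{\cos\vartheta(\xi_\mu)-c}{\xi_\mu^2}=\nu(\mu)I+O(\mu^3). \tag{9}
$$

For $m\ge1$, the solvability condition of the $\chi$ component fixes $\mathcal E_m$. The reduced oscillator resolvent then gives the $\chi$ component of $\psi^{(m)}$. For every $m\ge0$, the remaining components of Eq. (8) give the part of $\psi^{(m+2)}$ orthogonal to $\chi$, because $K$ is invertible there. The recursion therefore closes.

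By induction, $\psi^{(m)}$ has parity $(-1)^{n+m}$ and involves only oscillator states within an $m$-dependent distance of $n$. The reduced resolvent has norm $1/\nu$. Hence all coefficients, and their $\mu$ derivatives, grow at most polynomially with $n$. The $\mathcal E_m$ are real because the operator (7) is real, and they vanish for odd $m$ by parity.

Fix an integer $M\ge3$ and stop the series at order $M+2$:

$$
E_n(\ell)=\epsilon^{-2}e(\mu)+\mathcal E_0(\mu)+\epsilon^2\mathcal E_2(\mu)+\cdots. \tag{10}
$$

Multiply the truncated spinor by a smooth cutoff that is supported in $1/2<\xi<2$ and equals one on $[3/4,3/2]$. Call the resulting state $\Phi_{n,j}$. On its support, the Taylor remainders in Eq. (7) are bounded by the corresponding powers of $\epsilon|q|$. The cutoff acts only where $|q|\ge R/4$, so its effect is $O_*(\epsilon^m)$ for every $m$.

Let $|n,j\rangle$ be the orthonormal vectors with $\psi_j=\phi_n(r-R)\chi$, where $\phi_n$ is the oscillator eigenfunction of frequency $s$. Since $R(\xi_\mu-1)=O(\epsilon P^2)$ and $\nu-s=O(\epsilon^2P^2)$, we have

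$$
[H-E_n(\ell)]\Phi_{n,j}=O_*(\epsilon^{M+1}),\qquad \Phi_{n,j}=|n,j\rangle+O_*(\epsilon). \tag{11}
$$

For $|\mu|>\mu_0$ we set $\Phi_{n,j}=0$ and $E_n=0$. All $O_*$ estimates in this paper hold trivially there, because $|P|>\mu_0/\epsilon$.

### C. Centrifugal distortion

Direct differentiation gives

$$
U_0'''(1)=3s^2c^2,\qquad U_0''''(1)=3s^2c^2(1-5s^2),\qquad \xi_\mu=1+\frac{\mu^2}{s^2}+O(\mu^4).
$$

Together with $de/d(\mu^2)=1/(2\xi_\mu^2)$, these imply

$$
e=\frac{\mu^2}{2}-\frac{\mu^4}{2s^2}+O(\mu^6),\qquad \nu=s+\frac{3(1+c^2)}{2s}\mu^2+O(\mu^4).
$$

At $\mu=0$ the matrix $H^{(0)}$ is diagonal. Up to a constant, $\mathcal E_2(0)$ is therefore the usual shift of an oscillator perturbed by $\epsilon a_3q^3+\epsilon^2a_4q^4$, with $a_3=s^2c^2/2$ and $a_4=s^2c^2(1-5s^2)/8$. Its $n$-dependent part is

$$
\Big(\frac{3a_4}{2s^2}-\frac{15a_3^2}{4s^4}\Big)I^2=-\frac{3c^2}{4}I^2.
$$

Collecting terms, we find

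$$
E_n(\ell)=\text{const}+sI+\frac{P^2}{2}+\epsilon^2h(I,P)+O_*(\epsilon^3), \tag{12}
$$

$$
h(I,P)=-\frac{P^4}{2s^2}+\frac{3(1+c^2)}{2s}IP^2-\frac{3c^2}{4}I^2. \tag{13}
$$

By Eqs. (9) and (10), the $\ell$ derivative of the remainder is $O_*(\epsilon^4)$. Thus

$$
\omega_n(\ell)\equiv E_n(\ell+1)-E_n(\ell-1)=2\epsilon^2\ell+2\epsilon^3\partial_Ph+O_*(\epsilon^4). \tag{14}
$$

For very long times we need to know that *no* centrifugal distortion constant vanishes. The equation $U_\mu'=0$ reads $\mu^2=\xi^4(1-1/W)$. Putting $1/W=1+t$, it becomes

$$
t=-\mu^2Q(t)^2,\qquad Q(t)\equiv\xi^{-2}=s^2\sum_{i\ge0}c^{2i}(1+t)^{2i+2}.
$$

By Lagrange inversion, the coefficient of $(-\mu^2)^m$ in $Q$ is $[t^m]Q(t)^{2m+1}/(2m+1)$, where $[t^m]$ extracts a Taylor coefficient. Since $de/d(\mu^2)=Q/2$,

$$
e^{(2m+2)}(0)=(-1)^m(2m)!\,[t^m]Q(t)^{2m+1}. \tag{15}
$$

The series $Q=1+2t/s^2+\cdots$ has nonnegative coefficients, so each number (15) has modulus at least one. For fixed $n$, fixed $m\ge1$ and bounded $P$, Eq. (10) now gives

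$$
\partial_\ell^{2m}E_n(\ell)=\epsilon^{4m-2}\big[e^{(2m)}(0)+o(1)\big],\qquad |e^{(2m)}(0)|\ge1. \tag{16}
$$

## III. THE JAHN-TELLER MODEL IN A LOSSY CAVITY

### A. The model system and its observables

Let both modes decay at the rate $\kappa\ge0$. With $a_\pm=(a\mp ib)/\sqrt2$ and $\hat n=a^\dagger a+b^\dagger b$, the density operator obeys

$$
\frac{d\rho}{d\tau}=\mathcal L\rho=-i[H,\rho]+\kappa\sum_\pm a_\pm\rho a_\pm^\dagger-\frac\kappa2\{\hat n,\rho\}. \tag{17}
$$

This is the usual description when the Hamiltonian is engineered by driving [17]. The evolution contracts the trace norm. Photon number moments stay finite, since the coupling is linear in the fields. We consider the range

$$
0\le\tau\le R^M,\qquad \Gamma\tau\le C_0,\qquad \Gamma\equiv\kappa R^2/2, \tag{18}
$$

with $M$ and $C_0$ arbitrary but fixed. To leading order, $\Gamma\tau$ is the mean number of lost photons.

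Initially, mode $a$ is coherent and mode $b$ is empty:

$$
\Psi_0=\frac{1}{\sqrt\pi}\,e^{-[(x-R)^2+y^2]/2}\,e^{-i\vartheta(1)S_y}\chi. \tag{19}
$$

For $N=1$ and fixed $\Omega$, this agrees with the state of Ref. [8] up to a phase and $O(\epsilon^2)$. We study the normalized Stokes parameter

$$
Z(\tau)=\frac{\langle a^\dagger a-b^\dagger b\rangle+i\langle a^\dagger b+b^\dagger a\rangle}{\langle\hat n\rangle}. \tag{20}
$$

Its real part is the intensity imbalance of the modes. Its imaginary part is the imbalance behind a balanced beam splitter.

The numerator of Eq. (20) equals $\frac12\langle r^2e^{2i\varphi}+(p_x+ip_y)^2\rangle$. To simplify it, note that $\langle H\rangle=1$ initially and

$$
\frac{d\langle H\rangle}{d\tau}=-\kappa\big\langle\hat n+2\lambda(xS_x+yS_y)\big\rangle\le\kappa\Big\langle1-\frac{r^2}{2}+\frac{gr}{2}\Big\rangle\le\kappa\Big(1+\frac{g^2}{8}\Big).
$$

So $\langle H\rangle$ is bounded in the range (18). By Eq. (3), so are $\langle p_x^2+p_y^2\rangle$ and $\langle(r-R)^2\rangle$. It follows that

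$$
\langle\hat n\rangle=\frac{R^2}{2}+O(R),\qquad Z=\langle e^{2i\varphi}\rangle+O(\epsilon). \tag{21}
$$

### B. Reduction to a non-rigid rotor

Expand Eq. (19) in the variables $r-R$ and $R\varphi$, with $|\varphi|<\pi$. In the norm of $L^2(dr\,d\varphi)$,

$$
\sqrt r\,e^{i\vartheta S_y}e^{iS_z\varphi}\Psi_0=\sqrt{R/\pi}\;e^{-[(r-R)^2+R^2\varphi^2]/2}\chi+O(\epsilon).
$$

Taking Fourier coefficients in $\varphi$ and using $\epsilon j=P+O(\epsilon)$, we obtain

$$
\Psi_0=\sum_{n,j}\sqrt{w_n\Pi_\ell}\,|n,j\rangle+O(\epsilon),\qquad \Pi_\ell=\frac{\epsilon}{\sqrt\pi}e^{-P^2}, \tag{22}
$$

with a suitable choice of signs for the $\phi_n$. The radial weights are those of a squeezed vacuum,

$$
w_{2m}=\frac{2\sqrt s}{1+s}\binom{2m}{m}\Big(\frac{1-s}{2+2s}\Big)^{2m},\qquad w_{2m+1}=0.
$$

They decay exponentially, uniformly in $c$.

In polar coordinates, $a_\pm=\frac12e^{\mp i\varphi}(r+\partial_r\mp ir^{-1}\partial_\varphi)$. The operators $r-R$, $\partial_r$ and $r^{-1}\partial_\varphi$, as well as their squares, give $O_*(1)$ when applied to $\Phi_{n,j}$. With Eq. (11), this yields

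$$
a_\pm\Phi_{n,j}=\frac R2\Phi_{n,j\mp1}+O_*(1),\qquad \hat n\Phi_{n,j}=\frac{R^2}{2}\Phi_{n,j}+O_*(R). \tag{23}
$$

In each of the relations (11) and (23), remainders $\mathcal R_{n,j}=O_*(\epsilon^m)$ with different $j$ are orthogonal. The Cauchy-Schwarz inequality in $n$ therefore gives

$$
\Big\|\sum_{n,j}z_{n,j}\mathcal R_{n,j}\Big\|^2\le C\epsilon^{2m}\sum_{n,j}(1+n+|P|)^{C}|z_{n,j}|^2. \tag{24}
$$

Let $X(\tau)$ be a random walk that starts at zero and makes steps $+1$ and $-1$, each at the rate $\Gamma/2$. Denote the average over walks by $\mathbb E$, and define

$$
\Psi_X(\tau)=\sum_{n,j}\sqrt{w_n\Pi_\ell}\;e^{-i\int_0^\tau E_n(\ell+X(\tau'))d\tau'}\,|n,j+X(\tau)\rangle. \tag{25}
$$

Let $\tilde\Psi_X$ be the same sum with $\Phi_{n,j+X}$ in place of $|n,j+X\rangle$, and put $\tilde\rho=\mathbb E|\tilde\Psi_X\rangle\langle\tilde\Psi_X|$. The number of steps is Poisson distributed with bounded mean. All averaged moments on the right of Eq. (24) are thus bounded.

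We now compare $d\tilde\rho/d\tau$ with $\mathcal L\tilde\rho$ in the trace norm. By Eq. (11), the phases in Eq. (25) reproduce the commutator up to $O(\epsilon^{M+1})$. By Eq. (23) and $\kappa R^2/4=\Gamma/2$, the steps reproduce the dissipative terms up to $O(\kappa R)$. Contractivity and Duhamel's formula give

$$
\|\rho-\tilde\rho\|_1\le O(\epsilon)+\tau\,O(\epsilon^{M+1}+\kappa R)=O(\epsilon).
$$

Using the second relation in Eq. (11) once more, we conclude that throughout the range (18)

$$
\big\|\rho(\tau)-\mathbb E|\Psi_X\rangle\langle\Psi_X|\big\|_1=O(\epsilon). \tag{26}
$$

For $\kappa=0$ the same argument applies to state vectors. Then $e^{-iH\tau}\Psi_0$ equals the sum (25) with $X=0$, up to $O(\epsilon)$ in norm.

## IV. ANALYTICAL RESULTS

Let $\tau_k=k\pi R^2$. Write any time as $\tau=\tau_k+uR$ with $|u|\le\pi R/2$, and put $\eta=\tau/R^3$. We establish two results.

*Echo law.* Uniformly in the range (18),

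$$
Z(\tau)=e^{-ik\gamma}\,e^{-\Gamma\tau_k}\,G(u,\eta)+o(1). \tag{27}
$$

The error is $O(1/R)$ for bounded $\eta$. The envelope is the real function

$$
\begin{aligned}
G(u,\eta)&=\sum_nw_n\int\frac{dP}{\sqrt\pi}\,e^{-P^2}\cos\Big(A_nP-\frac{BP^3}{3}\Big)\\
&=\frac{2\sqrt\pi}{B^{1/3}}\sum_nw_n\exp\Big(\frac{2}{3B^2}-\frac{A_n}{B}\Big)\,\mathrm{Ai}\Big(\frac{1-A_nB}{B^{4/3}}\Big),
\end{aligned} \tag{28}
$$

where $A_n=2u+6(1+c^2)\eta I/s$ and $B=12\eta/s^2$. In particular, $G(u,0)=e^{-u^2}$.

*Incomplete revivals.* For $\kappa=0$, define the fidelity up to a rigid rotation,

$$
F(\tau)=\max_\beta\big|\langle\Psi_0|e^{i\beta J}e^{-iH\tau}|\Psi_0\rangle\big|^2.
$$

For all sufficiently large $R$,

$$
F(\tau)<0.95\qquad\text{for } R\le\tau\le R^M, \tag{29}
$$

and $F\to0$ in this range whenever $\tau/R^2\to\infty$. For $N=1$ and fixed $\Omega$, $k$ and $v$, the return probability at $\tau=8\pi\lambda^2k+v$ is

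$$
|\langle\Psi_0|e^{-iH\tau}|\Psi_0\rangle|^2=\int_0^\infty e^{-t}J_0\Big(\pi kt^2-\frac{3\pi k+v}{2}\,t\Big)dt+O(1/\lambda), \tag{30}
$$

where $J_0$ is the Bessel function.

The derivations use Poisson summation in the following form. For a Schwartz function $\Theta$ and $|\alpha|\le\pi$,

$$
\epsilon\sum_\ell\Theta(\epsilon\ell)e^{i\alpha\ell}=\int\Theta(P)e^{i\alpha RP}dP+O\Big(\epsilon^2\!\int|\Theta''|\,dP\Big). \tag{31}
$$

Indeed, the omitted Fourier terms have frequencies of modulus at least $(2|m|-1)\pi R$, $m\ne0$, and can be integrated by parts twice.

### A. Dynamics up to the $R^3$ time scale

The operator $e^{2i\varphi}$ shifts $j$ by two, and $\sqrt{\Pi_{\ell+1}\Pi_{\ell-1}}=e^{-\epsilon^2}\Pi_\ell$. Equations (21), (25) and (26) therefore give

$$
Z=\mathbb E\sum_{n,\ell}w_n\Pi_\ell\exp\Big[i\int_0^\tau\omega_n(\ell+X(\tau'))\,d\tau'\Big]+O(\epsilon). \tag{32}
$$

Let $\eta$ be bounded. By Eq. (14), the phase is

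$$
2\pi k\ell+2uP+2\eta\,\partial_Ph+2\epsilon^2\int_0^\tau X\,d\tau'.
$$

The error is $O_*(\epsilon)$ times a polynomial in the number of steps, so it contributes $O(\epsilon)$ to $Z$. By Eq. (6), the first term equals $-k\gamma$ modulo $2\pi$. The next two terms add up to $A_nP-BP^3/3$, and Eq. (31) turns their sum into the first line of Eq. (28). Completing the cube gives the second line.

Only the last term depends on the walk. A step $\pm1$ at time $\tau'$ adds $\pm2\epsilon^2(\tau-\tau')$ to it, so

$$
\mathbb E\,e^{2i\epsilon^2\int_0^\tau Xd\tau'}=\exp\Big[-\Gamma\Big(\tau-\frac{R^2}{2}\sin\frac{2\tau}{R^2}\Big)\Big]. \tag{33}
$$

Since $|u|R\le\tau$, this exponent differs from $-\Gamma\tau_k$ by at most $\frac23C_0u^2\epsilon^2$. Two integrations by parts show that $u^2G$ is bounded. This proves Eq. (27), with error $O(\epsilon)$, for bounded $\eta$.

For $\kappa=0$ and $k=o(R)$, the echo has full contrast, $Z(\tau_k)=e^{-ik\gamma}+o(1)$. All but a vanishing fraction of the photons then occupy the mode $a\cos(k\gamma/2)-b\sin(k\gamma/2)$. In particular,

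$$
\frac{\langle a^\dagger a\rangle}{\langle\hat n\rangle}=\cos^2\frac{k\gamma}{2}+o(1). \tag{34}
$$

For $N=1$ and fixed $\Omega$, this explains the emptying of mode $a$ at $\tau\approx4\pi\lambda^2$ seen in Ref. [8]. Deleting the spin terms from Eq. (7) gives the semi-adiabatic comparison model of that paper. Our derivation then yields Eq. (27) with the same $G$ and with $\gamma=0$.

Because the other factors in Eq. (27) are real, distortion and loss reduce the contrast without biasing the phase. For small fixed $\eta$ we have $G(0,\eta)>1/2$, and hence $\arg Z(\tau_k)=-k\gamma+O(1/R)$ for $k$ up to order $R$. Following the echoes that far determines $\gamma$ modulo $2\pi$ with a systematic error $O(R^{-2})$.

### B. Dynamics beyond the $R^3$ time scale

At later times, ever more terms of Eq. (10) contribute to the phases. We handle them by van der Corput's differencing method [18], in the following form.

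*Let $d\ge2$ be fixed. For each $R$, let $f$ be a smooth real function on an interval of length $O(R)$, with $\Lambda\le|f^{(d)}|\le2\Lambda$. If*

$$
\Lambda\to0\quad\text{and}\quad\Lambda R^d\to\infty, \tag{35}
$$

*then the sum of $e^{if(\ell)}$ over that interval is $o(R)$.*

For $d=2$ this follows from the second derivative test [18], which bounds the sum by $C(R\Lambda^{1/2}+\Lambda^{-1/2})$. For $d>2$, conditions (35) allow us to choose an integer $\delta$ with

$$
\max(1,\Lambda^{-1}R^{1-d})\ll\delta\ll\min(R,\Lambda^{-1}).
$$

Here and below, $\ll$ means that the ratio tends to zero. Fix an integer $L$. Shifting $\ell$ by $0,\delta,\dots,(L-1)\delta$ changes the sum only by $o(R)$ boundary terms. Averaging over these shifts and applying the Cauchy-Schwarz inequality gives

$$
\Big|\epsilon\sum_\ell e^{if(\ell)}\Big|^2\le\frac CL+C\max_{0<l<L}\Big|\epsilon\sum_\ell e^{i[f(\ell+l\delta)-f(\ell)]}\Big|+o(1).
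$$

Each differenced phase satisfies the hypotheses with $d-1$ and $l\delta\Lambda$ in place of $d$ and $\Lambda$. By induction the maximum tends to zero, and letting $L\to\infty$ proves the statement.

The statement also applies with the Gaussian weight $\Pi_\ell$. One restricts to bounded $P$ and approximates the Gaussian by a step function, both with arbitrarily small error.

Now take any sequence of parameters with $\eta\to\infty$ in the range (18). In Eq. (32) we may bound $n$, $P$ and the number of steps, again with arbitrarily small error. By Eq. (16), the phase $f(\ell)$ of each remaining term satisfies

$$
f^{(2m-1)}=2\tau\epsilon^{4m-2}\big[e^{(2m)}(0)+o(1)\big],
$$

uniformly in the walk. Conditions (35) hold when

$$
R^{2m-1}\ll\tau\ll R^{4m-2},\qquad m=2,3,\dots.
$$

These windows overlap, and finitely many of them cover $R^3\ll\tau\le R^M$. Passing to subsequences, we obtain $Z\to0$.

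The phase in Eq. (28) has third derivative $-2B$. Van der Corput's lemma for integrals [18] therefore gives $|G|\le CB^{-1/3}$, uniformly in $u$. Both sides of Eq. (27) thus tend to zero. Every sequence has a subsequence on which $\eta$ is bounded or tends to infinity, so the echo law is proved in the whole range (18).

The same argument controls the fidelity. For $\kappa=0$, Eq. (25) shows that the overlap in $F$ equals, up to a phase and $O(\epsilon)$,

$$
\sum_nw_n\mathcal A_n,\qquad \mathcal A_n=\sum_\ell\Pi_\ell\,e^{if(\ell)},\qquad f=\beta\ell-\tau E_n(\ell). \tag{36}
$$

With $d=2m$, conditions (35) hold for $R^{2m-2}\ll\tau\ll R^{4m-2}$, whatever the value of $\beta$. Hence $F\to0$ for $R^2\ll\tau\le R^M$, and there are no superrevivals. In the interval $R^2\ll\tau\ll R^3$, the echoes keep full contrast even though the state has become orthogonal to every rotated copy of the initial state.

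### C. Revivals on the $R^2$ time scale

It remains to treat bounded $\tau/R^2$. Write $\tau=\tau_{2k}+v$ with $|v|\le\pi R^2$. By Eq. (6), $\pi k\ell^2$ equals $k(\pi-\gamma)\ell$ plus a constant, modulo $2\pi$. Up to constants, multiples of $2\pi$ and $O_*(\epsilon)$, the phase in Eq. (36) is therefore

$$
f=[\beta-k(\pi-\gamma)]\ell-\frac v2P^2-\epsilon^2\tau\,h(I,P). \tag{37}
$$

At $v=0$, a rigid rotor would reproduce the initial state, rotated by the angle $k(\pi-\gamma)$. However, the last term in Eq. (37) is then $-2\pi kh$, which does not shrink with $R$. The distortion constants do decrease at strong coupling, but the angular momentum spread of the coherent state grows just fast enough to compensate.

To prove Eq. (29), it suffices to show that $\limsup|\mathcal A_n|^2\le0.9491$ for each fixed $n$, along any sequence of times $\tau\ge R$ and angles $\beta$. On a subsequence, $k$ is fixed and $\epsilon^2v\to\sigma\in[-\pi,\pi]$. Three cases arise.

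(i) Let $\sigma\ne0$. Since $\sum_\ell|\Pi_{\ell+1}-\Pi_\ell|=O(\epsilon)$, we may replace $e^{if(\ell)}$ by its average with $e^{if(\ell+1)}$. The Cauchy-Schwarz inequality gives

$$
|\mathcal A_n|^2\le\frac12+\frac12\Big|\sum_\ell\Pi_\ell\,e^{-i\epsilon^2v\ell}\Big|+o(1).
$$

The remaining sum tends to zero by Eq. (31).

(ii) Let $\sigma=0$ and $|v|\to\infty$. For bounded $P$, the phase (37) has $f''=-\epsilon^2[v+O(1)]$. Conditions (35) hold with $d=2$, so $\mathcal A_n\to0$.

(iii) Let $v$ be bounded, so that $k\ge1$. By Eq. (31), up to a phase and $O(\epsilon)$,

$$
\mathcal A_n=\int\frac{dP}{\sqrt\pi}\,e^{-P^2+i(\alpha_4P^4-\alpha_2P^2+\alpha_1P)},\qquad \alpha_4=\frac{\pi k}{s^2}\ge\pi,
$$

with real $\alpha_1$ and $\alpha_2$. Write $|\mathcal A_n|^2$ as a double integral over $P=\sqrt t\cos\theta$ and $P'=\sqrt t\sin\theta$. Symmetrizing under $(P,P')\to(-P,-P')$ gives

$$
|\mathcal A_n|^2=\int_0^\infty\!dt\,e^{-t}\int_0^{2\pi}\!\frac{d\theta}{2\pi}\cos[Y(t)\cos2\theta]\,\cos[\alpha_1(P-P')], \tag{38}
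$$

where $Y(t)=t(\alpha_4t-\alpha_2)$. By the Cauchy-Schwarz inequality, the angular average is at most $\sqrt{[1+J_0(2Y)]/2}$. Since $J_0(z)<0.302$ for $|z|\ge1.9$, this is below $0.807$ unless

$$
|t(t-t_1)|<T,\qquad t_1=\alpha_2/\alpha_4,\qquad T=0.95/\pi.
$$

For $t_1\le2\sqrt T$, the positive solutions lie below $t_+=t_1/2+\sqrt{t_1^2/4+T}\le(1+\sqrt2)\sqrt T$. For larger $t_1$, they have total length $t_+-2\sqrt{t_1^2/4-T}$, which decreases with $t_1$. The length is thus always at most $(1+\sqrt2)\sqrt T<1.33$. The complement of such a set has weight at least $e^{-1.33}$ in Eq. (38), so

$$
|\mathcal A_n|^2\le1-0.193\,e^{-1.33}<0.9491.
$$

This completes the proof of Eq. (29).

For $N=1$ and fixed $\Omega$, the quantities $c$, $1-w_0$, $\pi-\gamma$ and $R^2-4\lambda^2$ are all $O(\epsilon^2)$. Setting $\beta=0$, we may then take $\alpha_1=0$, $\alpha_4=\pi k$ and $\alpha_2=(3\pi k+v)/2$, with error $O(\epsilon)$. The angular average in Eq. (38) becomes $J_0(Y)$, which proves Eq. (30). At the revival time of Ref. [8], the return probability tends to

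$$
\int_0^\infty e^{-t}J_0\big[\pi t(t-3/2)\big]\,dt\approx0.55. \tag{39}
$$

The defect can be reduced by squeezing. In the setting of Eq. (30), replace the vacuum of mode $b$ by a state proportional to $e^{-\Delta^2y^2/2}$, with $\Delta<1$ fixed. The only change in Eq. (22) is that the weight becomes proportional to $e^{-P^2/\Delta^2}$. After rescaling $P$, the choice $v=3\pi k(2\Delta^2-1)$ gives $Y=\pi k\Delta^4t(t-3)$. Using $1-J_0(Y)\le Y^2/4$, the limiting return probability is at least $1-\frac32\pi^2k^2\Delta^8$.

## V. CONCLUSIONS

We have determined the strong-coupling dynamics of the cavity $E\times\varepsilon$ model on all polynomial time scales, starting from the full non-adiabatic Hamiltonian. The Berry phase rotates the Stokes vector of the field by a fixed angle from one echo to the next. Centrifugal distortion limits the number of echoes to order $R$, and photon loss damps them by $e^{-\Gamma\tau_k}$. The revival time found numerically in Ref. [8] is confirmed, but the revival of a coherent state is incomplete even in the limit of infinite coupling. No superrevival occurs, because every centrifugal distortion constant is nonzero.

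The results are asymptotic, and the constants in the error terms have not been evaluated. They assume cylindrical symmetry, fixed $N$, a detuning away from the critical value $|c|=1$, and a bounded mean number of lost photons. Unequal modes and the thermodynamic limit of the Dicke model require a separate analysis.
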